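# A short proof of the adaptive Bernstein–von Mises theorems in Gaussian white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give elementary, self-contained proofs of Ray's weak Bernstein–von Mises theorems for adaptive priors in Gaussian white noise. The empirical and hierarchical Bayes procedures are treated together, using a coupling and one deterministic comparison of marginal likelihoods. For self-similar signals the argument works in $H(\delta)$ for every $\delta>1/2$, in place of $\delta>2$. Without self-similarity, the original statements turn out to need a condition on the largest smoothness allowed by the prior, and we prove them under a condition that is necessary and sufficient. The theorem for the slab and spike prior follows from a one-dimensional tail bound.

## 1 Introduction

A Bernstein–von Mises (BvM) theorem says that the posterior distribution is approximately Gaussian around an efficient estimator, so that credible sets can serve as confidence sets. In the Gaussian sequence model this fails for $\ell_2$-balls (Freedman [7]). Castillo and Nickl [3, 4] showed that it can be recovered in weaker norms. Ray [13] extended their theory to three procedures that adapt to unknown smoothness: an empirical Bayes procedure, a hierarchical Gaussian prior and a slab and spike prior. These are Theorems 3.1, 3.2 and 3.5 of [13], and the purpose of this article is to prove them more simply.

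For the Gaussian priors, the proof in [13] combines a $1/\sqrt n$ contraction rate, a finite-dimensional BvM and a tightness argument from [3]. Most of the work lies in the contraction rate, which is obtained by modifying the analysis of Knapik et al. [10]. That analysis traps the selected smoothness between deterministic bounds by controlling the derivative of the marginal likelihood uniformly. It then bounds the posterior risk uniformly between those bounds. The sharper bounds needed under self-similarity come from Szabó et al. [17]. Later work on other Sobolev norms takes the same route [12], and we know of no other proof of Ray's theorems.

We use none of these results. The posterior is explicitly coupled to white noise, and the coupling error is governed by the *observed* residuals. If the residuals were large on a block of frequencies, a rougher prior would have a much larger marginal likelihood. This comparison is deterministic, and the only property of the noise needed afterwards is its second moment. The complete argument for both Gaussian procedures is Section 4.1. For the slab and spike prior, Bayes' formula in one coordinate replaces the support recovery results of Hoffmann et al. [9] used in [13]. Multiscale BvMs for other adaptive priors can be found in [1, 5].

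Some assertions of [13] are false as stated, so we spell out how our results compare.

* The assertions of Theorems 3.1 and 3.2 of [13] for self-similar signals are proved in full, for a larger range of $\delta$.
* The empirical Bayes assertion over a whole hyperrectangle is stated in [13] for every smoothness cutoff $a_n\to\infty$ with $a_n=o(\log n)$. We prove it for every cutoff for which it is true, and disprove it for the others.
* The corresponding hierarchical Bayes assertion fails at $f_0=0$. We prove it after truncating the hyperprior at the same cutoff.
* The slab and spike theorem is proved in full for a continuous slab density. Continuity is used in the proof in [13], though not listed among the hypotheses, and it cannot simply be dropped (Remark 4.4).

Several ingredients are familiar. Comparing a criterion at the selected parameter and at a competitor is standard in model selection; see [2, 15] for Bayesian versions. The monotonicity we exploit is that of Kneip's ordered linear smoothers [11]. Bounding a posterior denominator below by integrating over a small set is the usual device of [8], applied coordinatewise in [9]. The split into low and high levels in Section 4.2 follows [3, 4]. That adaptation can create a harmful bias was shown for linear functionals in [6, 14, 16].

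## 2 Statistical setting

### 2.1 Function spaces and the white noise model

In sequence form, the observations are
$$
Y_k=f_{0,k}+n^{-1/2}Z_k,\qquad k\ge1,
$$
with $f_0\in\ell_2$ and $Z_k$ independent standard normal. We write $\mathbb P_0$ and $\mathbb E_0$ for probability and expectation in this model, and put $X_k=\sqrt n\,Y_k$.

In the $\ell_2$-setting, $S$ is the Hilbert space with norm $\|x\|_S^2=\sum_k\omega_kx_k^2$, where
$$
\omega_k=k^{-2s}\quad(S=H^{-s},\ s>1/2)\qquad\text{or}\qquad \omega_k=k^{-1}(\log ek)^{-2\delta}\quad(S=H(\delta),\ \delta>1/2).
$$
We use $\log ek$ in place of $\log k$ only to make $\omega_1$ finite. Set $\Omega(x)=\sum_{k>x}\omega_k$. As $x\to\infty$,
$$
\Omega(x)\sim \frac{x^{1-2s}}{2s-1}\qquad\text{or}\qquad\Omega(x)\sim\frac{(\log x)^{1-2\delta}}{2\delta-1},\tag{2.1}
$$
respectively. In both cases $\omega_k$ is decreasing, $\omega_k\lesssim\omega_{2k}$ and $\Omega(x/2)\lesssim\Omega(x)$. Smoothness is measured by the hyperrectangles
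$$
\mathcal Q(\beta,R)=\{f: f_k^2\le Rk^{-2\beta-1}\text{ for all }k\}.
$$

In the $L^\infty$-setting the coordinates are wavelet coefficients, indexed by $(l,k)$ with $l\ge0$ and $0\le k<2^l$. An increasing sequence $w_l\geq1$ is *admissible* if $w_l/\sqrt l\nearrow\infty$. The space $\mathcal M_0(w)$ consists of the arrays with $w_l^{-1}\max_k|x_{lk}|\to0$, under the norm $\sup_lw_l^{-1}\max_k|x_{lk}|$. Here we use the Hölder balls
$$
\mathcal H(\beta,R)=\{f:|f_{lk}|\le R2^{-l(\beta+1/2)}\text{ for all }l,k\}.
$$

Constants, including those implicit in $\lesssim$, may depend on the space, the prior and the parameters of the smoothness class. They never depend on $n$, $f_0$ or the data. The same applies to the phrase "for large $n$".

### 2.2 Weak Bernstein–von Mises phenomena

Let $\mathcal N$ be the law of $Z$ on any of the above spaces $S$. Let $d_S$ be the bounded Lipschitz distance between probability measures on $S$: the largest difference between the integrals of a function $u$ with $\|u\|_\infty+\operatorname{Lip}(u)\le1$. For any coupling of random elements $U$ and $V$,
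$$
d_S(\mathcal L(U),\mathcal L(V))\le \mathbb E\,(2\wedge\|U-V\|_S).\tag{2.2}
$$
For a posterior draw $f$, let $T=\sqrt n(f-Y)$, and let $\widetilde\Pi_n$ be the law of $T$ given $Y$.

**Definition 1** ([3, 13]). A procedure satisfies a *weak BvM in $S$, uniformly over $\mathcal F$*, if $\sup_{f_0\in\mathcal F}\mathbb E_0\,d_S(\widetilde\Pi_n,\mathcal N)\to0$ as $n\to\infty$.

### 2.3 Self-similarity

**Definition 2** ([17]). Given $N_0\ge2$, $\rho>1$ and $\varepsilon\in(0,1)$, the class $\mathcal Q_{SS}(\beta,R,\varepsilon)$ consists of those $f\in\mathcal Q(\beta,R)$ for which
$$
\sum_{k=M}^{\lceil\rho M\rceil}f_k^2\ge\varepsilon RM^{-2\beta}\qquad\text{for all integers }M\ge N_0 .
$$

## 3 Bernstein–von Mises results

### 3.1 Empirical and hierarchical Bayes in $\ell_2$

Consider the priors $\Pi_\alpha=\bigotimes_kN(0,k^{-2\alpha-1})$. We parametrize them by $p=2\alpha+1$ and write
$$
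b_k(p)=\frac{k^p}{k^p+n},
$$
which is nondecreasing in both $k$ and $p$. The posterior and the marginal log-likelihood are
$$
\bigotimes_kN\Big((1-b_k(p))Y_k,\ \frac{1-b_k(p)}n\Big),\qquad \ell(p)=\frac12\sum_k\Big[(1-b_k(p))X_k^2+\log b_k(p)\Big].\tag{3.1}
$$

Let $a_n\to\infty$ with $a_n=o(\log n)$. The *empirical Bayes* procedure substitutes into this posterior a maximizer of $\ell(2\alpha+1)$ over $\alpha\in[0,a_n]$. The *hierarchical Bayes* procedure gives $\alpha$ a probability density $\lambda$ on $(0,\infty)$ satisfying the following condition, which is implied by Condition 1 of [13].

**Condition 1.** For every $c>0$ there is $C<\infty$ such that $\lambda(\alpha)\ge e^{-C\alpha}$ for all $\alpha\ge c$.

**Theorem 3.1.** *Let $\beta,R>0$, and let $S=H^{-s}$ with $s>1/2$ or $S=H(\delta)$ with $\delta>1/2$. The empirical and hierarchical Bayes procedures both satisfy a weak BvM in $S$, uniformly over $\mathcal Q_{SS}(\beta,R,\varepsilon)$.*

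The range of $\delta$ cannot be enlarged, since white noise does not belong to $H(1/2)$. In the next result, *truncated hierarchical Bayes* means that $\lambda$ is conditioned on $(0,a_n]$.

**Theorem 3.2.** *Let $\beta$, $R$ and $S$ be as in Theorem 3.1, and suppose that*
$$
a_n\,\Omega\big(n^{1/(2a_n+1)}\big)\to0.\tag{3.2}
$$
*Then the empirical and truncated hierarchical Bayes procedures both satisfy a weak BvM in $S$, uniformly over $\mathcal Q(\beta,R)$.*

By (2.1), condition (3.2) holds for all the spaces $H^{-s}$, $s>1/2$, exactly when $a_n=o(\log n/\log\log n)$. It holds for $H(\delta)$ exactly when $a_n=o((\log n)^{1-1/(2\delta)})$. The choice $a_n=\log\log n$ therefore works in all these spaces at once. Neither the condition nor the truncation can be removed.

**Proposition 3.3.** *Let $\beta$, $R$ and $S$ be as in Theorem 3.1.*

*(i) If (3.2) fails, then the conclusion of Theorem 3.2 fails for both procedures.*

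*(ii) For the untruncated hierarchical Bayes procedure and $f_0=0$, we have $\liminf_n\mathbb E_0\,d_S(\widetilde\Pi_n,\mathcal N)>0$.*

For example, $a_n=\log n/\log\log n$ and $s=1$ give a counterexample to the first assertion of Theorem 3.1 of [13]. Part (ii) contradicts the first assertion of Theorem 3.2 of [13]. The proof given there relies on an upper bound $\overline\alpha_n$ for the selected smoothness, which is infinite at $f_0=0$, as noted in [10]. Theorem 3.2 and Proposition 3.3 also answer the question in [13] of whether self-similarity can be dropped in $H(\delta)$.

### 3.2 Slab and spike prior in $L^\infty$

Let $J_n=\lfloor\log_2n\rfloor$, let $j_0(n)\to\infty$ with $j_0(n)<J_n$, and let $g$ be a bounded, continuous and strictly positive density on $\mathbb R$. Under the prior the $f_{lk}$ are independent, with laws $(1-\kappa_l)\delta_0+\kappa_l\,g(x)\,dx$. The weights $\kappa_l=\kappa_{l,n}\in[0,1]$ satisfy, for some $K>0$,
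$$
\kappa_l=1\quad(l\le j_0(n)),\qquad \kappa_l\ge n^{-K}\quad(j_0(n)<l\le J_n),\qquad\kappa_l=0\quad(l>J_n).
$$
The upper bound on the middle weights imposed in [13] will not be needed.

**Theorem 3.4.** *Let $(w_l)$ be admissible, with $w_{j_0(n)}/\sqrt{\log n}\to\infty$. For all $\beta,R>0$, the slab and spike prior satisfies a weak BvM in $\mathcal M_0(w)$, uniformly over $\mathcal H(\beta,R)$.*

## 4 Proofs

### 4.1 Proofs of the weak BvM results in $\ell_2$ (Theorems 3.1 and 3.2)

Throughout, $n$ is large, $r=2\beta+1$ and $p_n=2a_n+1$. For the untruncated hyperprior we set $a_n=p_n=\infty$. Each posterior is a mixture of the Gaussian laws (3.1) over a data-dependent distribution $\mu$ of $p\in[1,p_n]$. This is a point mass for empirical Bayes and the marginal posterior for hierarchical Bayes. In these two cases put, respectively,
$$
\ell^*=\max_{1\le p\le p_n}\ell(p),\qquad \ell^*=\log\int_0^{a_n}e^{\ell(2\alpha+1)}\lambda(\alpha)\,d\alpha .
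$$
Consider the set of near-maximizers $G=\{p\in[1,p_n]:\ell(p)\ge\ell^*-\log n\}$. Then
$$
\mu(G^c)\le1/n.\tag{4.1}
$$
This is trivial in the first case. In the second, the posterior density of $\alpha$ is $e^{\ell-\ell^*}\lambda$, which is at most $\lambda/n$ off $G$.

For $p>1$ write $2\ell(p)=F(p)-D(p)$, where
$$
F(p)=\sum_k(1-b_k(p))X_k^2,\qquad D(p)=\sum_k\log(1+nk^{-p}).
$$
Both functions are nonnegative, nonincreasing and almost surely finite.

**Lemma 4.1.** *For all $p\in G$ and all real $q\in[1+\beta,p_n]$, we have $2\ell(p)\ge F(q)-Cqn^{1/q}$.*

*Proof.* For $u\ge1+\beta/2$,
$$
D(u)\le n^{1/u}\int_0^\infty\log(1+x^{-u})\,dx\le n^{1/u}\Big(\log2+u+\frac1{u-1}\Big)\lesssim un^{1/u}.
$$
Since $qn^{1/q}\ge q+\log n$, it is enough to prove the lemma with $\ell^*$ in place of $\ell(p)$. For empirical Bayes, use $\ell^*\ge\ell(q)$.

For hierarchical Bayes, restrict the integral to $u=2\alpha+1\in[q-1/\log n,\,q]$. On this interval $F(u)\ge F(q)$ and $D(u)\lesssim un^{1/u}\le eqn^{1/q}$. By Condition 1 the interval has $\lambda$-mass at least $e^{-Cq}/(2\log n)\ge\exp(-C'qn^{1/q})$. ∎

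The next lemma is the main step. Note that $b_k(p)X_k$ is $\sqrt n$ times the residual of the posterior mean.

**Lemma 4.2.** *If $p\in G$ and $2\vee n^{1/p}\le L\le n^{1/r}$, then*
$$
\sum_{L^{1/3}\le k\le L}b_k(p)X_k^2\ \lesssim\ L\,\frac{\log n}{\log 2L}\ \le\ pL .
$$

*Proof.* Take the competitor $q$ defined by $(2L)^q=n$, so that $1+\beta\le q<p$. Since $F(p)\ge2\ell(p)$, Lemma 4.1 gives
$$
\sum_kb_k(p)\,(1-b_k(q))\,(1-k^{q-p})\,X_k^2=F(q)-F(p)\lesssim qL .
$$
All terms on the left are nonnegative. For $k\le L$ we have $1-b_k(q)\ge1/2$. Moreover $(2L)^{p-q}=2^pL^p/n\ge2$, so that $1-k^{q-p}\ge1-2^{-1/6}$ whenever $k\ge L^{1/3}\ge(2L)^{1/6}$. ∎

**Proposition 4.3.** *Let $\bar p\ge1$ be nonrandom, possibly depending on $n$, and let $\nu=n^{1/\bar p}$. For all $f_0\in\mathcal Q(\beta,R)$,*
$$
\mathbb E_0\,d_S(\widetilde\Pi_n,\mathcal N)\le2\,\mathbb E_0\,\mu(p>\bar p)+C\big[n^{-1/3}+\Omega(\nu^{1/3})+\bar p\,\Omega(\nu)\big]^{1/2}.
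$$

*Proof.* Given $Y$, draw $p\sim\mu$ and an independent white noise $\zeta$, and write $b_k=b_k(p)$. By (3.1), a draw from $\widetilde\Pi_n$ is given by
$$
T_k=-b_kX_k+\sqrt{1-b_k}\,\zeta_k.\tag{4.2}
$$
Since $1-\sqrt{1-b}\le b$,
$$
\mathbb E\big(\|T-\zeta\|_S^2\mid Y,p\big)\le\sum_k\omega_kb_k^2(X_k^2+1).\tag{4.3}
$$
Fix $p\in G$ with $p\le\bar p$, and put $N=n^{1/p}\ge\nu$. We split the sum into three parts and bound each by a quantity that does not depend on $p$.

*(a) Indices $k\le N^{1/3}$.* Here $b_k\le k^p/n\le n^{-2/3}$, so this part is at most $n^{-4/3}\sum_k\omega_k(X_k^2+1)$. As $\mathbb E_0X_k^2\le1+nR$, this bound has expectation $O(n^{-1/3})$.

*(b) Indices $k>N^{1/3}$ with $b_k\le2b_k(r)$.* This part is at most $2\sum_{k>\nu^{1/3}}\omega_kb_k(r)(X_k^2+1)$. As $b_k(r)\,nf_{0,k}^2\le k^rf_{0,k}^2\le R$, this bound has expectation at most $2(R+2)\Omega(\nu^{1/3})$.

*(c) The remaining indices.* If there are any, then $p>r$, and they satisfy $N^{1/3}<k<n^{1/r}$. Cover them by the disjoint blocks $I=(M/2,M]$ with $M=2^{-j}n^{1/r}$, $j\ge0$. Consider a block whose set $I'$ of remaining indices is nonempty, and put $L=M\vee N\le n^{1/r}$. Every $k\in I'$ satisfies $k^3>N$, hence $k\ge2$ and $k^3\ge2k>M$. Thus $M\ge2$ and $I'\subset[L^{1/3},L]$. Also $b_k\le1\wedge(k/N)^p\le(M/L)^p$ on $I$. Lemma 4.2 now gives
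$$
\sum_{k\in I'}b_k^2(X_k^2+1)\lesssim(M/L)^p\,pL=pM(M/L)^{p-1}.
$$
The right-hand side is always at most $\bar pM$. If $M\le N/2$, it is at most $p2^{1-p}M\le2M$. Since $M\max_{k\in I}\omega_k\lesssim\sum_{k\in I}\omega_k$, summing over the blocks bounds part (c) by a multiple of
$$
\Omega(N^{1/3}/2)+\bar p\,\Omega(N/4)\lesssim\Omega(\nu^{1/3})+\bar p\,\Omega(\nu).
$$

Let $W$ be the sum of the three bounds. By (2.2), (4.1) and (4.3),
$$
d_S(\widetilde\Pi_n,\mathcal N)\le2\mu(p>\bar p)+2/n+\sqrt W .
$$
Take expectations and apply Jensen's inequality. ∎

*Proof of Theorem 3.1.* We apply Proposition 4.3 with the constant $\bar p=2\beta+2$. It remains to show that $\mathbb E_0\,\mu(p>\bar p)\to0$ uniformly. Let $M=\lceil n^{1/\bar p}\rceil$ and $L=\lceil\rho M\rceil$. For large $n$ we have $M\ge N_0\vee L^{1/3}$ and $L\le n^{1/r}$.

Suppose that $G$ contains some $p>\bar p$. Then $n^{1/p}\le M$, so $b_k(p)\ge1/2$ for $k\ge M$. Lemma 4.2, in which now $\log n/\log2L\le\bar p$, and self-similarity give respectively
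$$
\sum_{k=M}^LX_k^2\lesssim M,\qquad\sum_{k=M}^Lnf_{0,k}^2\ge\varepsilon RnM^{-2\beta}\gtrsim M^2 .
$$
Since $nf_{0,k}^2\le2X_k^2+2Z_k^2$, this forces $\sum_{k=M}^LZ_k^2\gtrsim M^2$. By Markov's inequality that event has probability $O(1/M)$. By (4.1), $\mathbb E_0\,\mu(p>\bar p)\le1/n+O(1/M)\to0$. ∎

*Proof of Theorem 3.2.* Apply Proposition 4.3 with $\bar p=p_n$. Then $\mu(p>\bar p)=0$, $\nu\to\infty$ because $a_n=o(\log n)$, and $\bar p\,\Omega(\nu)\to0$ by (3.2). ∎

### 4.2 Proof of the weak BvM result in $L^\infty$ (Theorem 3.4)

Let $S=\mathcal M_0(w)$, let $\varphi$ be the standard normal density, and let $\mathbb P$ be the joint law of the data and a posterior draw. The event $E=\{|Y_{lk}|\le R+1\text{ for all }l\le J_n\text{ and all }k\}$ satisfies $\mathbb P(E^c)\le4ne^{-n/2}$.

Given $Y$, the $T_{lk}$ are independent. For $l\le J_n$, Bayes' formula shows that the law of $T_{lk}$ is proportional to
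$$
\varphi(t)\,g(Y_{lk}+t/\sqrt n)\,dt+\frac{1-\kappa_l}{\kappa_l}\sqrt n\,\varphi(t)\,\delta_{-X_{lk}}(dt).\tag{4.4}
$$
On $E$, this measure has total mass at least $\min_{|x|\le R+2}g(x)\int_{-1}^1\varphi$, a positive constant. Its mass outside $[-t,t]$ is at most a multiple of $(1+\sqrt n(1-\kappa_l)/\kappa_l)e^{-t^2/2}$. For $l>J_n$ we have $2^l>n$, so $|T_{lk}|=|X_{lk}|\le R+|Z_{lk}|$. Hence, for all $t>0$,
$$
\mathbb P(\{|T_{lk}|>t\}\cap E)\lesssim\begin{cases}e^{-t^2/4},&l\le j_0(n),\\ n^{K+1/2}e^{-t^2/4},&l>j_0(n).\end{cases}
$$

Fix $\eta>0$ and take $t=\eta w_l$. By the assumption on $w_{j_0(n)}$, for large $n$ we have $n^{K+1/2}\le e^{\eta^2w_l^2/8}$ for all $l>j_0(n)$. Let $\pi_{>j}$ be the projection onto the levels $l>j$. A union bound gives
$$
\mathbb P(\|\pi_{>j}T\|_S>\eta)+\mathbb P(\|\pi_{>j}Z\|_S>\eta)\le\mathbb P(E^c)+C\sum_{l>j}2^le^{-\eta^2w_l^2/8}.\tag{4.5}
$$
The series converges because $w_l^2/l\to\infty$.

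Now fix $j$. For $l\le j$ and large $n$, the measure (4.4) has no atom. Since $g$ is bounded, positive and continuous, dominated convergence gives
$$
\int\varphi(t)\sup_{|y|\le R+1}\Big|\frac{g(y+t/\sqrt n)}{g(y)}-1\Big|\,dt\to0.
$$
So the conditional law of the finitely many $T_{lk}$ with $l\le j$ tends to the standard Gaussian law in total variation, uniformly on $E$. Compare $T$ and $Z$ with their projections onto these levels, using (2.2) and (4.5). This yields
$$
\limsup_n\sup_{f_0\in\mathcal H(\beta,R)}\mathbb E_0\,d_S(\widetilde\Pi_n,\mathcal N)\le2\eta+2C\sum_{l>j}2^le^{-\eta^2w_l^2/8}.
$$
Let $j\to\infty$ and then $\eta\to0$. ∎

**Remark 4.4.** Suppose that $g$ has a jump at $0$ and $f_0=0$. By (4.4), the conditional law of $T_{00}$ converges to the law with density proportional to $\varphi(t)\,[g(0-)1\{t<-Z_{00}\}+g(0+)1\{t>-Z_{00}\}]$. This law is not Gaussian, so the weak BvM fails.

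### 4.3 Remaining proofs

The three theorems are now proved. This subsection and Section 5 serve only to show that the restrictions in Theorem 3.2 are necessary. We keep the notation of Section 4.1, including $N=n^{1/p}$ and the representation (4.2).

*Proof of Proposition 3.3.* (i) Put $N_n=n^{1/p_n}$, so that $N_n\to\infty$ and $N_n=n^{o(1)}$. Define $\theta>0$ by $2\theta^2+1=p_n/80$, and let
$$
f_{0,k}=\theta n^{-1/2}\,1\{k\le N_n^2\}.
$$
Since $N_n^{2r}\theta^2/n\to0$, this signal lies in $\mathcal Q(\beta,R)$ for large $n$. We claim that
$$
p_n\sum_{k\le N_n^2}(1-b_k(p))\le4pN\qquad\text{for all }p\in[1,p_n].
$$
If $p\ge p_n/2\ge2$, the sum is at most $\int_0^\infty1\wedge(N/x)^2\,dx=2N$, which gives the claim. If $p<p_n/2$, then $pN\ge p_nN_n^2/2$, because $p\mapsto pn^{1/p}$ decreases on $[1,\log n]$. The claim follows here too, as the sum is at most $N_n^2$.

Combine the claim with Lemma 5.1 below and with Lemma 4.1 for $q=p_n$. With probability tending to one, every $p\in G$ satisfies
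$$
-Cp_nN_n\le2\ell(p)\le-pN/20 .
$$
Thus $N/\log N\le20C\,N_n/\log N_n$, which implies $N\le AN_n$ for a constant $A$. In particular $b_k(p)\ge1/2$ for $k>AN_n$. Let $\pi$ be the projection onto these coordinates. By (4.1) and (4.2), with probability tending to one,
$$
\|\pi T\|_S\ge\frac\theta2\big[\Omega(AN_n)-\Omega(N_n^2)\big]^{1/2}-\|\pi Z\|_S-\|\pi\zeta\|_S .
$$
The last two terms have second moment $\Omega(AN_n)\to0$. By (2.1), the first is at least a multiple of $(a_n\Omega(N_n))^{1/2}$. The test function $u(x)=\frac12(1\wedge\|\pi x\|_S)$ therefore gives, for some $c>0$,
$$
\mathbb E_0\,d_S(\widetilde\Pi_n,\mathcal N)\ge\mathbb Eu(T)-\mathbb Eu(\zeta)\ge c\,\big(1\wedge a_n\Omega(N_n)\big)^{1/2}-o(1).
$$
If (3.2) fails, this does not tend to zero.

(ii) Apply Lemma 4.1 with $q=\log n$, and Lemma 5.1 with $m=0$. With probability tending to one, every $p\in G$ with $N\ge100$ satisfies
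$$
-Ce\log n\le2\ell(p)\le-\frac{N\log n}{10\log N}.
$$
On this event there is a fixed integer $A\ge100$ such that $N\le A$ for all $p\in G$. For $k=2A$ and $p\in G$ it follows that
$$
1-b_k(p)\le(N/k)^p\le2^{-\log n/\log A}\to0.
$$
By (4.1) and (4.2), $T_k+Z_k\to0$ in probability. Given the data, use the test function $u(x)=\frac12(1\wedge\sqrt{\omega_k}\,|x_k+Z_k|)$. Then $\mathbb Eu(T)\to0$, whereas $\mathbb Eu(\zeta)$ is a positive constant. ∎

## 5 Technical facts and results

The counterexamples used the following upper bound on the marginal likelihood.

**Lemma 5.1.** *Let $f_{0,k}=\theta n^{-1/2}1\{k\le m\}$, where $\theta,m\ge0$ may depend on $n$. With $\mathbb P_0$-probability tending to one, for all $p\ge1$ such that $N=n^{1/p}\ge100$,*
$$
2\ell(p)\le-\frac{pN}{10}+(2\theta^2+1)\sum_{k\le m}(1-b_k(p)).
$$

*Proof.* Put $v_k=1-b_k(p)\le1\wedge(N/k)$ and write
$$
2\ell(p)=\sum_kv_k(X_k^2-1)-\sum_k\big[-\log(1-v_k)-v_k\big].
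$$
The terms of the second sum are nonnegative. Those with $k\le N/e^2$ are at least $p\log(N/k)-1\ge p$. So the second sum is at least $p\lfloor N/e^2\rfloor\ge pN/8$.

For $k\le m$ we have $X_k^2-1\le2(Z_k^2-1)+2\theta^2+1$, while $X_k=Z_k$ for $k>m$. The first sum is therefore at most
$$
\sum_ku_k(Z_k^2-1)+(2\theta^2+1)\sum_{k\le m}v_k,\qquad u_k=v_k(1+1\{k\le m\}).
$$
By the law of the iterated logarithm, $\Xi=\sup_jj^{-3/4}|\sum_{k\le j}(Z_k^2-1)|$ is almost surely finite, and its law does not depend on $n$. The sequence $u_k$ is nonincreasing and $O(1/k)$, so summation by parts gives
$$
\sum_ku_k(Z_k^2-1)\le\Xi\sum_ku_k\big(k^{3/4}-(k-1)^{3/4}\big)\le2\Xi\sum_k\Big(1\wedge\frac Nk\Big)k^{-1/4}\le12\,\Xi N^{3/4}.
$$
Finally, $pN=N\log n/\log N\ge\frac12N^{3/4}\log n$. Hence $12\,\Xi N^{3/4}\le pN/40$ on the event $\{\Xi\le(\log n)/960\}$, whose probability tends to one. As $1/8-1/40=1/10$, the lemma follows. ∎
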